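\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cond}{\operatorname{cond}}

\begin{document}
\title{The sharp radius in the extended Lee-Yang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sinclair and Srivastava extended the Lee-Yang theorem by showing that, on a connected graph, the derivative of the ferromagnetic Ising partition function has all its zeros strictly inside the unit circle. We determine how far inside they lie. If the graph has $n$ vertices and $\tau$ is its smallest spin-spin correlation in zero field, then every such zero satisfies
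$\abs{\lambda}^n\le\bigl(\frac{1-\sqrt\tau}{1+\sqrt\tau}\bigr)^{\sqrt\tau}$,
and this is best possible for every $\tau$. We also find, up to a factor polynomial in $n$, the smallest distance to the circle that can occur among all connected $n$-vertex graphs at a fixed temperature. The proofs rest on a correlation inequality for complex fields, which we turn into a differential inequality of Riccati type.
\end{abstract}

\section{Introduction}
\subsection{Background}

Let $G=(V,E)$ be a graph on $n$ vertices. The ferromagnetic Ising model on $G$, with edge potential $0<\beta<1$ and vertex activity $\lambda$, has partition function
\[
Z(G,\beta,\lambda):=\sum_{\sigma\in\{+,-\}^V}\beta^{d(\sigma)}\lambda^{p(\sigma)},
\]
where $d(\sigma)$ counts the edges whose endpoints receive different spins and $p(\sigma)$ counts the $+$ spins. With $\D:=\lambda\frac{\partial}{\partial\lambda}$, the mean magnetization is the rational function $\D Z/Z$. Lee and Yang~\cite{LY} proved that its poles lie on the unit circle. Sinclair and Srivastava~\cite[Theorem 1.1]{SS} proved that if $G$ is connected, then
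\[
\rho(G,\beta):=\max\{\abs{\lambda}:\D Z(G,\beta,\lambda)=0\}<1 .
\]
Hence $Z$ has simple zeros and is coprime to $\D Z$. This is the main step in their proof that the magnetization is \#P-hard to compute.

The theorem does not say how much room there is between $\rho$ and $1$. Since it fails for disconnected graphs, one expects the answer to depend on how well $G$ is connected.

\par\smallskip\noindent
{\bf Question:} {\it How close to the unit circle can a zero of $\D Z$ be, and which property of the graph governs this distance?}
\par\smallskip\noindent
We give a sharp answer in terms of the correlations of the model, and an answer that is sharp up to polynomial factors in terms of $n$ and $\beta$ alone.

\subsection{Contributions}

Identify the spins with $\pm1$. Let $\tau_{uv}:=\langle\sigma_u\sigma_v\rangle$ be the correlation of $u$ and $v$ at $\lambda=1$, and let $\tau(G):=\min_{u,v}\tau_{uv}$. Throughout, we write
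\[
t:=\frac{1-\beta}{1+\beta},\qquad \ell:=\log\frac1t ,
\]
and, for $0<\tau<1$ and $n\ge2$,
\begin{equation}\label{eq:r}
\alpha=\alpha(\tau):=\frac{1-\sqrt\tau}{1+\sqrt\tau},\qquad
r(n,\tau):=\frac{\alpha+\alpha^{1/(n-1)}}{1+\alpha^{n/(n-1)}} .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph on $n\ge2$ vertices, let $0<\beta<1$, and let $\tau=\tau(G)$. Then
\[
\rho(G,\beta)\;\le\;r(n,\tau)\;\le\;\alpha^{\sqrt\tau/n}\;\le\;e^{-2\tau/n}.
\]
Conversely, for every $\beta$ there are connected simple graphs $G_j$, on $n_j\to\infty$ vertices, such that $\tau(G_j)\to t^2$ and $\rho(G_j,\beta)^{n_j}\to\beta^{t}$. This limit is the value of $\alpha^{\sqrt\tau}$ at $\tau=t^2$.
\end{theorem}

As $t^2$ ranges over all of $(0,1)$, the bound $\rho^n\le\alpha^{\sqrt\tau}$ is optimal for every $\tau$. We prove the theorem in a multivariate form which allows unequal edge potentials and integer vertex weights (Theorem~\ref{thm:weighted}). In that form the radius $r(n,\tau)$ is attained exactly, for every even $n$ and every $\tau$.

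\begin{remark}
By the Griffiths inequalities, $\tau(G)\ge t^{D}$ when $G$ has diameter $D$. Thus $\rho\le\exp(-2t^D/n)$, and $1-\rho$ is at least inverse polynomial on graphs of logarithmic diameter. In the other direction, the product of the $n-1$ zeros of $\partial Z/\partial\lambda$ has modulus $\frac1n\sum_v\beta^{\deg v}\ge\beta^{\bar d}$, where $\bar d$ is the average degree. Therefore
\[
\frac{2\tau(G)}{n}\le\log\frac1{\rho}\le\frac{\bar d\log(1/\beta)}{n-1}.
\]
So $1-\rho=\Theta(1/n)$ on every family of graphs with bounded average degree and with $\tau$ bounded away from zero.
\end{remark}

The same argument quantifies the simplicity of the zeros of $Z$.

\begin{corollary}\label{cor:gap}
In the setting of Theorem~\ref{thm:main}, any two zeros of $Z(G,\beta,\lambda)$ are separated by an angle of at least $\sqrt{32\tau}/n$. The constant $\sqrt{32}$ cannot be replaced by any number larger than $2\pi$.
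\end{corollary}

We then turn to the parameters in which the theorem of~\cite{SS} is stated. Let $\rho_n(\beta)$ be the maximum of $\rho(G,\beta)$ over all connected simple graphs on $n$ vertices. Theorem~\ref{thm:main} gives $1-\rho_n\ge t^{n-1}/n$. This has the correct exponential rate, but there is a correction of order $n^{1/3}$ in the exponent.

\begin{theorem}\label{thm:worst}
For every fixed $0<\beta<1$,
\[
1-\rho_n(\beta)=\exp\left(-\ell n+c_\beta\, n^{1/3}+O(\log n)\right),
\qquad\text{where}\quad c_\beta:=3\left(\frac{\pi^2\ell^2}{4\beta}\right)^{1/3}.
\]
Up to a factor $n^{O(1)}$, the smallest angle between two zeros of $Z$, over the same graphs, is the square root of this quantity.
\end{theorem}

The bound is achieved by two cliques of size $\Theta(n^{1/3})$ joined by a path. Most of the work lies in showing that no graph does substantially better.

We briefly describe the proof of Theorem~\ref{thm:main}. We first show that putting complex activities on the unit circle can only strengthen the effective coupling between two spins. This is an inequality for each pair of vertices. We show next that it survives averaging over all pairs, after which it involves only the univariate polynomial $Z$ and its first two derivatives. The averaged inequality bounds the speed at which a certain Blaschke product, whose zeros are those of $\D Z$, can grow along a radius of the disk. Integrating this bound gives~\eqref{eq:r}.

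\subsection{Related Work}

The simplicity of the Lee-Yang zeros of connected graphs was already proved by Nishimori and Griffiths~\cite{NG}; see also Heilmann and Lieb~\cite{HL}, and the discussion in~\cite{Kam}. Nishimori and Griffiths studied the zero set in the space of imaginary fields as a hypersurface, and the phase functions of Section~\ref{sec:worst} follow their point of view. The proof in~\cite{SS} uses Asano contractions, and Srivastava and Szegedy~\cite{SSz} later found a short perturbative proof. Hou, Jiang and Newman~\cite{HJN} showed that the trajectories of different zeros are disjoint when one coupling is varied. All of these results are qualitative. Precise locations of the zeros are known in special cases, notably for lattice models at very low temperature~\cite{BBCKK}. We know of no earlier sharp bound on $\rho$ for general graphs. On the computational side, Schulman, Sinclair and Srivastava~\cite{SSS} proved hardness results for averages without using information about zeros.

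Our correlation inequality (Lemma~\ref{lem:complex}) is a counterpart of the theorem of Ding, Song and Sun~\cite{DSS} that \emph{real} fields can only \emph{weaken} the influence of one spin on another; see~\cite{ABBD,Ho} for recent extensions. The device in its proof, of writing an intermediate value of a parameter as a mixture of two extreme ones, is also the key idea of~\cite{DSS}. The decomposition~\eqref{eq:kappa} is the standard parametrization of the symmetrized bidisc~\cite{AY}. The link between small gaps and zeros of the derivative near the circle is familiar from random matrix theory~\cite{DFFHMP}. The dynamics of the M\"obius recursion used in Section~\ref{sec:worst} was applied to Lee-Yang zeros by Peters and Regts~\cite{PR}.

\section{Preliminaries}
\subsection{The model}

We allow parallel edges, and a separate potential $\beta_e\in(0,1)$ on each edge. For complex activities $z=(z_v)_{v\in V}$, put
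\[
Z(z):=\sum_{\sigma}\ \prod_{e=\{u,v\}:\,\sigma_u\ne\sigma_v}\beta_e\prod_{v:\,\sigma_v=+}z_v .
\]
We write $Z_v^{a}$ and $Z_{uv}^{aa'}$ for the parts of this sum with $\sigma_v=a$, and with $(\sigma_u,\sigma_v)=(a,a')$, respectively. They include the activities of the pinned vertices. If all $\abs{z_v}=1$ and we divide each term by a fixed square root of $\prod_vz_v$, then reversing all spins conjugates the term. We call this the \emph{normalized} sum. In particular, $\abs{Z_v^+}=\abs{Z_v^-}$, $\abs{Z_{uv}^{++}}=\abs{Z_{uv}^{--}}$ and $\abs{Z_{uv}^{+-}}=\abs{Z_{uv}^{-+}}$ for such activities.

We use three classical facts. The first is the multivariate Lee-Yang theorem.

\begin{theorem}[\cite{LY}]\label{thm:LY}
For any graph, $Z(z)\neq0$ whenever $\abs{z_v}<1$ for all $v$.
\end{theorem}

Setting activities to zero shows that this remains true when any set of vertices is pinned to $-$.

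The second is the Griffiths inequality~\cite{Gr}. It gives $\tau_{uv}\ge\tau_{uw}\tau_{wv}$, and $\tau_{uv}\ge(1-\beta_e)/(1+\beta_e)$ for an edge $e=\{u,v\}$. By spin symmetry, equality holds in the first bound when $w$ separates $u$ from $v$, and in the second when $e$ is a bridge. For the same reason, a subgraph attached by a single bridge does not affect correlations in the rest of the graph. For a uniform potential we get $\tau_{uv}\ge t^{\dist(u,v)}$.

The third is the random cluster representation (see~\cite[Chapter 1]{Grim}). There is a random partition of $V$ into \emph{clusters} such that giving each cluster an independent uniform spin produces the Gibbs distribution at $\lambda=1$. Hence $\tau_{uv}$ is the probability that $u$ and $v$ share a cluster. For real angles $\vartheta=(\vartheta_v)$, writing $\vartheta(S):=\sum_{v\in S}\vartheta_v$, we have
\begin{equation}\label{eq:FK}
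Z(e^{i\vartheta})=Z(\one)\,e^{i\vartheta(V)/2}\;\E\prod_{\text{clusters }S}\cos\frac{\vartheta(S)}2 .
\end{equation}

\subsection{Polynomials with zeros on the circle}\label{sec:circle}

Let $P$ be a polynomial of degree $N\ge2$ with simple zeros $\lambda_1,\dots,\lambda_N$, all on the unit circle. A prime always denotes the ordinary derivative. Define
\[
Q:=\frac{P'}{NP-\lambda P'},\qquad B:=\lambda Q,\qquad\text{so that}\qquad
\frac{1-B}{1+B}=\frac1N\sum_{j}\frac{\lambda_j+\lambda}{\lambda_j-\lambda}.
\]
The last sum has positive real part in the open disk and is imaginary on the circle. So $B$ and $Q$ are finite Blaschke products, and the zeros of $Q$ are exactly the $N-1$ zeros $\zeta$ of $P'$. On the circle,
\begin{equation}\label{eq:poisson}
\abs{B'(\lambda)}-1=\abs{Q'(\lambda)}=\sum_{\zeta}\frac{1-\abs\zeta^2}{\abs{\lambda-\zeta}^2}.
\end{equation}

\begin{lemma}\label{lem:circle}
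Let $g$ be the smallest angle between two zeros of $P$. Let $\zeta=(1-\delta)e^{i\theta}$ be a zero of $P'$ of largest modulus. Then:
\begin{enumerate}
\item[(a)] $\abs{Q'(e^{i\theta})}\ge1/\delta$;
\item[(b)] $\abs{B'}\ge32/(Ng^2)$ at some point of the circle, and $\delta\le N^2g^2$;
\item[(c)] $P$ has two zeros within distance $N\sqrt{2\delta}$ of $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from~\eqref{eq:poisson}. For (b), write $\lambda_j=e^{i\theta_j}$ and $B(e^{ix})=e^{i\psi(x)}$, so that $\tan(\psi/2)=-\frac1N\sum_j\cot\frac{x-\theta_j}2$. This vanishes at some $x$ in the smallest gap, say at distance $y$ from one end. There
\[
\psi'=\frac1N\sum_j\sin^{-2}\frac{x-\theta_j}{2}\ge\frac1N\left(\frac4{y^2}+\frac4{(g-y)^2}\right)\ge\frac{32}{Ng^2}.
\]
Since $\abs{B'}\le2N/\delta$ by~\eqref{eq:poisson}, the bound on $\delta$ follows. For (c), the equation $B(\zeta)=0$ gives $\sum_j(1-\abs\zeta^2)/\abs{\lambda_j-\zeta}^2=N$, so the nearest zero is within $\sqrt{2\delta}$ of $\zeta$. As $\sum_j1/(\zeta-\lambda_j)=0$, the second nearest is at most $N-1$ times as far.
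\end{proof}

\section{A sharp extended Lee-Yang theorem}\label{sec:main}

Following~\cite{SS}, we work with vertex weights. Given $w:V\to\{0,1,2,\dots\}$, let $Z_w(z):=Z\bigl((z_v^{w(v)})_{v\in V}\bigr)$, and let $\D_G:=\sum_vz_v\,\partial/\partial z_v$. A vertex of weight zero has activity $1$.

\begin{theorem}\label{thm:weighted}
Suppose that $N:=\sum_vw(v)\ge2$, and that $\tau\in(0,1)$ satisfies $\tau_{uv}\ge\tau$ for all $u,v$ of positive weight. Then $\D_GZ_w(z)\neq0$ whenever $\abs{z_v}>r(N,\tau)$ for all $v$. For every even $N$ and every $\tau$, there is an example in which $\D_GZ_w$ vanishes at $z_v\equiv-r(N,\tau)$.
\end{theorem}

Fix numbers $\omega_v$ of modulus one, and let $P(\lambda):=Z_w\bigl((\lambda\omega_v)_{v\in V}\bigr)$. This polynomial has degree $N$, and $P(0)>0$. By Theorem~\ref{thm:LY} it has no zeros in the open unit disk. (If some weights vanish, let the corresponding activities increase to $1$ and use Hurwitz's theorem.) By spin reversal, all its zeros are on the circle. Define polynomials $A_0,A_1,A_2$ by
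\begin{align*}
N(N-1)A_0&=N(N-1)P-2(N-1)\lambda P'+\lambda^2P'',\\
N(N-1)A_1&=(N-1)P'-\lambda P'',\\
N(N-1)A_2&=P'',
\end{align*}
and put $c_1:=A_1/A_0$ and $c_2:=A_2/A_0$. We have $P'/N=A_1+\lambda A_2$ and $P-\lambda P'/N=A_0+\lambda A_1$. The derivatives of these two polynomials are $(N-1)A_2$ and $(N-1)A_1$. Hence
\begin{equation}\label{eq:Q}
Q=\frac{c_1+c_2\lambda}{1+c_1\lambda},\qquad
Q'=(N-1)\,\frac{c_2-c_1^2}{(1+c_1\lambda)^2}.
\end{equation}

The proof of the theorem has three steps, which we state as lemmas.

\begin{lemma}[Complex fields]\label{lem:complex}
Let $u\ne v$ be vertices of any graph. If all activities have modulus at most $1$, then
\[
\abs{Z_{uv}^{-+}(z)}\le\frac{1-\tau_{uv}}{1+\tau_{uv}}\,\abs{Z_{uv}^{--}(z)} .
\]
\end{lemma}

\begin{lemma}[Averaging]\label{lem:avg}
Let $\abs\lambda=1$ and $0\le b<1$. Suppose that, at the activities $(\lambda\omega_v)^{w(v)}$, we have $\abs{Z_{uv}^{-+}}\le b\abs{Z_{uv}^{--}}$ for all distinct $u,v$ of positive weight. Then $\abs{A_1(\lambda)}\le b\abs{A_0(\lambda)}$ and $\abs{A_2(\lambda)}=\abs{A_0(\lambda)}$. If $A_0(\lambda)\neq0$, then also $c_1=\bar c_1c_2$ at $\lambda$, and
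\begin{equation}\label{eq:speed}
\abs{Q'(\lambda)}\le(N-1)\frac{1+b}{1-b}.
\end{equation}
\end{lemma}

\begin{lemma}[Differential inequality]\label{lem:riccati}
Under the hypotheses of Theorem~\ref{thm:weighted}, the zeros of $P$ are simple, and $A_0$ has no zeros in the closed unit disk. Moreover, for $\alpha<\abs\lambda<1$,
\[
\frac{\abs{Q'(\lambda)}}{(\alpha+\abs{Q(\lambda)})(1+\alpha\abs{Q(\lambda)})}\le\frac{N-1}{(\abs\lambda-\alpha)(1-\alpha\abs\lambda)} .
\]
\end{lemma}

We first deduce Theorem~\ref{thm:weighted} from the last lemma.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Write $r=r(N,\tau)$, and note that $r>\alpha$. Since the zeros of $P$ are simple, Section~\ref{sec:circle} applies. Let $\zeta$ be a zero of $P'$ with $\alpha<\abs\zeta<1$. The function $y(s):=\abs{Q(s\zeta/\abs\zeta)}$ is Lipschitz, with $y(\abs\zeta)=0$ and $y(1)=1$. By Lemma~\ref{lem:riccati}, for almost every $s\in(\abs\zeta,1)$,
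\[
\frac{d}{ds}\log\frac{\alpha+y(s)}{1+\alpha y(s)}\le(N-1)\frac{d}{ds}\log\frac{s-\alpha}{1-\alpha s}.
\]
Integrating from $\abs\zeta$ to $1$ gives $(\abs\zeta-\alpha)/(1-\alpha\abs\zeta)\le\alpha^{1/(N-1)}$, that is, $\abs\zeta\le r$. As $\omega$ was arbitrary, $\D_GZ_w(z)\ne0$ whenever the $z_v$ have a common modulus larger than $r$.

The passage to unequal moduli is a standard winding number argument. Consider the polynomial $W(x):=\prod_vx_v^{w(v)}\cdot(\D_GZ_w)\bigl((1/x_v)_{v}\bigr)$, and fix $0<s<1/r$. We know that $W(0)\neq0$, and that $W$ has no zeros on the tori $\{\abs{x_v}\equiv s'\}$ for $s'\le s$. Shrinking the torus of radius $s$ to the origin shows that $W$ has winding number zero along each of its coordinate circles. Number the vertices, and let $X_j$ be the set where $\abs{x_v}\le s$ for $v\le j$ and $\abs{x_v}=s$ for $v>j$. Suppose that $W$ has no zeros on $X_j$. As $X_j$ is connected, the winding number of $W$ in the variable $x_{j+1}$ is zero for all values of the other variables. By the argument principle, $W$ has no zeros on $X_{j+1}$. By induction it has none in the polydisk of radius $s$, as required.

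For the example, take a star with $N$ leaves of weight one and a center of weight zero, and give every edge the potential $\alpha$. Two leaves have correlation $\bigl(\frac{1-\alpha}{1+\alpha}\bigr)^2=\tau$, and $P=(1+\alpha\lambda)^N+(\alpha+\lambda)^N$. So $P'(\lambda)=0$ exactly when $\bigl(\frac{\alpha+\lambda}{1+\alpha\lambda}\bigr)^{N-1}=-\alpha$. For even $N$ this holds at $\lambda=-r$.
\end{proof}

We now prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:complex}]
By continuity we may assume that all $\abs{z_w}<1$. Then all the denominators below are non-zero, by Theorem~\ref{thm:LY}. The constant $(1-\tau_{uv})/(1+\tau_{uv})$ is the value of $Z_{uv}^{-+}/Z_{uv}^{--}$ at $z=\one$. So we must show that the modulus of this ratio is at most its value at $\one$. We use induction on the number of edges.

If $u$ is isolated, the value at $\one$ is $1$. By Theorem~\ref{thm:LY}, $Z_{uv}^{--}+xZ_{uv}^{-+}\neq0$ for $\abs x\le1$, which gives the claim. If an edge $e$ joins $u$ to $v$, deleting it divides the ratio by $\beta_e$ at all activities, and we are done by induction.

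Otherwise there is an edge $e=\{u,y\}$ with $y\neq v$. Write $\beta=\beta_e$ and $H=G-e$. For $\abs x\le1$, let $h(x)$ be the ratio $Z_{uv}^{-+}/Z_{uv}^{--}$ in $H$, with $z_y$ replaced by $xz_y$. Since $u$ is pinned to $-$, the ratio in $G$ is $h(\beta)$. The function $h$ has the form
\[
h(x)=h(0)+\frac{kx}{1+ax},\qquad a=\frac{Z_H(\sigma_u=\sigma_v=-,\ \sigma_y=+)}{Z_H(\sigma_u=\sigma_v=\sigma_y=-)}.
\]
Let $h_0$ and $a_0$ be the corresponding objects at $z=\one$. We apply the inductive hypothesis to three graphs: $H$ itself, $H$ with $u$ and $y$ identified, and $H$ with $u$ and $v$ identified. (Loops are discarded.) This gives, respectively,
\[
\abs{h(x)}\le h_0(1)\ \text{ for }\abs x\le1,\qquad\abs{h(0)}\le h_0(0),\qquad\abs a\le a_0 .
\]
Let $\mu:=\beta(1+a_0)/(1+\beta a_0)\in(0,1)$, and define $x$ by $1/x=\mu/\beta-(1-\mu)a$. Since $\mu/\beta-(1-\mu)a_0=1$, we have $\abs x\le1$. Also $\mu x/(1+ax)=\beta/(1+a\beta)$, so that
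\[
h(\beta)=(1-\mu)h(0)+\mu h(x).
\]
At $z=\one$ the same identity holds with $x=1$. Hence $\abs{h(\beta)}\le(1-\mu)h_0(0)+\mu h_0(1)=h_0(\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
List the vertices as $v_1,\dots,v_N$, with each $v$ appearing $w(v)$ times. Let $(j,k)$ be a uniformly random ordered pair of distinct indices. A configuration in which $m$ entries of the list have spin $+$ contributes to the coefficient of $\lambda^m$ in $P$. The operators defining $A_0$, $\lambda A_1$ and $\lambda^2A_2$ multiply that coefficient by $(N-m)(N-m-1)$, $m(N-m)$ and $m(m-1)$ respectively, each divided by $N(N-1)$. Therefore
\[
A_0=\E\,Z_{v_jv_k}^{--},\qquad\lambda A_1=\E\,Z_{v_jv_k}^{-+},\qquad\lambda^2A_2=\E\,Z_{v_jv_k}^{++}.
\]
The hypothesis holds for every pair $(j,k)$, because $Z_{v_jv_k}^{-+}=0$ when $v_j=v_k$.

Now pass to normalized sums. Let $p$ be the normalized partition function. Let $iy_j$ and $s_{jk}$ be the normalized sums with the factors $\sigma_{v_j}$ and $\sigma_{v_j}\sigma_{v_k}$ inserted. By spin reversal, $p$, $y_j$ and $s_{jk}$ are real, and
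\[
4Z_{v_jv_k}^{--}=p+s_{jk}-i(y_j+y_k),\qquad4Z_{v_jv_k}^{-+}=p-s_{jk}-i(y_j-y_k).
\]
So the hypothesis reads
\[
(p-s_{jk})^2+(y_j-y_k)^2\le b^2\left[(p+s_{jk})^2+(y_j+y_k)^2\right].
\]
Let $s$ and $V_s$ be the mean and variance of $s_{jk}$, and let $y$ and $V_y$ be those of $y_j$. Taking expectations gives
\[
(p-s)^2+V_s+\frac{2N}{N-1}V_y\le b^2\left[(p+s)^2+4y^2+V_s+\frac{2N-4}{N-1}V_y\right].
\]
The variance terms on the left are at least as large as those on the right. Hence $(p-s)^2\le b^2[(p+s)^2+4y^2]$. After normalization, $4A_0$, $4\lambda A_1$ and $4\lambda^2A_2$ are $p+s-2iy$, $p-s$ and $p+s+2iy$. This proves $\abs{A_1}\le b\abs{A_0}$ and $\abs{A_2}=\abs{A_0}$, and also $c_1=\bar c_1c_2$ when $A_0\neq0$. In that case $\abs{c_2-c_1^2}=1-\abs{c_1}^2$, and~\eqref{eq:speed} follows from~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:riccati}]
Put $b:=\frac{1-\tau}{1+\tau}=\frac{2\alpha}{1+\alpha^2}$. By Lemmas~\ref{lem:complex} and~\ref{lem:avg}, $\abs{A_1}\le b\abs{A_0}$ on the whole circle. At a multiple zero of $P$, the terms containing $P''$ would dominate and force $\lambda A_1/A_0\to-1$. So the zeros are simple. If $A_0$ vanished at a point of the circle, then so would $A_1$ and $A_2$, and hence $P$ and $P'$, which is impossible. In the open disk, $A_0(0)=P(0)\ne0$ and $N(N-1)A_0(\lambda)=\lambda^{N-2}\tilde P''(1/\lambda)$, where $\tilde P(\lambda):=\lambda^NP(1/\lambda)$. So $A_0\neq0$ there by the Gauss-Lucas theorem.

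Thus $c_1$ and $c_2$ are analytic on the closed disk, and $\abs{c_1}\le b$ there by the maximum principle. Fix $x$ with $\abs x<1$. The function
\[
\lambda\longmapsto\frac{c_1/b+c_2x}{1+c_1x/b}
\]
is analytic on the closed disk. On the circle its numerator is $c_2(\bar c_1/b+x)$ with $\abs{c_2}=1$, so its modulus is at most $1$ there, and hence everywhere in the disk. Letting $\abs x\to1$, squaring, and choosing the argument of $x$ suitably, we obtain
\[
2\abs{c_1-\bar c_1c_2}\le b\,(1-\abs{c_2}^2)\qquad\text{for }\abs\lambda\le1 .
\]
It follows that at each point of the disk we can write
\begin{equation}\label{eq:kappa}
c_1=\kappa+\bar\kappa c_2\qquad\text{with }\abs\kappa\le b/2 .
\end{equation}
Indeed, take $\kappa=(c_1-\bar c_1c_2)/(1-\abs{c_2}^2)$ if $\abs{c_2}<1$, and $\kappa=c_1/2$ if $\abs{c_2}=1$. Expanding in powers of $\lambda$ and using~\eqref{eq:kappa}, we find
\[
(c_1+c_2\lambda)(1+c_1\lambda)-\kappa(1+c_1\lambda)^2-\bar\kappa(c_1+c_2\lambda)^2=(c_2-c_1^2)(\bar\kappa+\lambda+\kappa\lambda^2).
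\]
By~\eqref{eq:Q}, this is the Riccati equation
\[
(\bar\kappa+\lambda+\kappa\lambda^2)\,Q'=(N-1)(Q-\kappa-\bar\kappa Q^2).
\]
The lemma now follows from $\abs\kappa\le\alpha/(1+\alpha^2)$, which gives
\[
\abs{\bar\kappa+\lambda+\kappa\lambda^2}\ge\frac{(\abs\lambda-\alpha)(1-\alpha\abs\lambda)}{1+\alpha^2},\qquad
\abs{Q-\kappa-\bar\kappa Q^2}\le\frac{(\alpha+\abs Q)(1+\alpha\abs Q)}{1+\alpha^2}.\qedhere
\]
\end{proof}

It remains to derive the statements in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Theorem~\ref{thm:weighted} with $w\equiv1$. For the second, put $a:=\log(1/\alpha)$ and $\eta(s):=-\log\frac{\alpha+e^{-s}}{1+\alpha e^{-s}}$, so that $\log(1/r(n,\tau))=\eta(a/(n-1))$. We have $\eta(0)=0$, and
\[
\eta'(s)=\frac{\sinh a}{\cosh a+\cosh s}
\]
decreases for $s\ge0$, starting from $\eta'(0)=\sqrt\tau$. For $0\le s\le a$, convexity gives $\cosh s-1\le(s/a)(\cosh a+1)$. Hence $\eta(s)\ge s\eta'(s)\ge s\sqrt\tau/(1+s/a)$, which equals $a\sqrt\tau/n$ at $s=a/(n-1)$. The third inequality holds because $a\ge2\sqrt\tau$.

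For the converse, let $k$ be even. Let $G_{k,m}$ consist of a central vertex and $k$ disjoint cliques of size $m$, each joined to the center by one edge. It has $n=km+1$ vertices. At $\lambda=1$, the non-constant configurations of one clique have total weight
\begin{equation}\label{eq:clique}
\sum_{j=1}^{m-1}\binom mj\beta^{j(m-j)}=O(m\beta^{m/2}).
\end{equation}
So as $m\to\infty$ we have $\tau(G_{k,m})\to t^2$ and, locally uniformly in $s\in\mathbb C$,
\begin{equation}\label{eq:limit}
Z(G_{k,m},\beta,e^{s/m})\longrightarrow(1+\beta e^s)^k+(\beta+e^s)^k .
\end{equation}
Since $\alpha(t^2)=\beta$, the derivative of the limit vanishes where $e^s=-r(k,t^2)$. By Hurwitz's theorem, $\liminf_m\rho(G_{k,m},\beta)^{n}\ge r(k,t^2)^k$. As $k\to\infty$, the right side tends to $e^{-a\eta'(0)}=\beta^t$. The upper bound just proved shows that $\limsup_m\rho(G_{k,m},\beta)^n\le\beta^t$. A diagonal sequence completes the proof.
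\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By~\eqref{eq:speed} and~\eqref{eq:poisson}, $\abs{B'}\le1+(n-1)/\tau\le n/\tau$ on the circle. Lemma~\ref{lem:circle}(b) then gives $g^2\ge32\tau/n^2$. The zeros of the limit in~\eqref{eq:limit} are the solutions of $f(e^s)^k=-1$, where $f(x)=\frac{\beta+x}{1+\beta x}$. Since $\abs{f'(-1)}=1/t$, the two zeros nearest to $s=i\pi$ are at distance $(1+o(1))2\pi t/k$ as $k\to\infty$. So $ng/\sqrt\tau\le2\pi+o(1)$ for $G_{k,m}$, when $m$ is large enough in terms of $k$.
\end{proof}

\section{The worst graph on $n$ vertices}\label{sec:worst}

In this section we prove Theorem~\ref{thm:worst}. All graphs are connected, all edges have potential $\beta$, and all constants may depend on $\beta$. We write $\abs H$ for the number of vertices of $H$.

Two effects compete in a graph with $\rho$ close to $1$. The graph must be nearly a path, and every vertex not spent on the path costs a factor $1/t$. The zero should also be near $\lambda=1$, because correlations along a path decay fastest there. But a zero at a small angle $\theta$ needs about $\pi/\theta$ additional vertices at each end. We make these statements precise in turn.

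\subsection{Phases and transfer matrices}

By Lemma~\ref{lem:complex}, $Z_v^-\neq0$ whenever all activities have modulus at most $1$. To see this, let $Z^S$ be the partition function with the non-empty set $S$ pinned to $-$. Identifying $S$ to a single vertex, the lemma gives $\abs{Z^S-Z^{S\cup\{y\}}}\le b\abs{Z^{S\cup\{y\}}}$ for $y\notin S$, with $b<1$. Now use downward induction on $S$, starting from $Z^V=1$.

We can therefore define the \emph{phase} $\Phi_v^G:\mathbb R^V\to\mathbb R$ as the continuous function with $\Phi_v^G(0)=0$ such that $Z_v^+/Z_v^-=e^{i\Phi_v^G(\vartheta)}$ at the activities $e^{i\vartheta}$. Then $Z(e^{i\vartheta})=0$ if and only if $\Phi_v^G(\vartheta)$ is an odd multiple of $\pi$. Define the increasing function $F$ by $F(0)=0$ and $f(e^{i\phi})=e^{iF(\phi)}$, where again $f(x)=\frac{\beta+x}{1+\beta x}$. Equivalently, $\tan(F(\phi)/2)=t\tan(\phi/2)$. Note that $t\le F'\le1/t$.

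\begin{lemma}\label{lem:phase}
The phase has the following properties.
\begin{enumerate}
\item[(a)] $\partial\Phi_v^G/\partial\vartheta_v=1$, and $0<\partial\Phi_v^G/\partial\vartheta_u\le t^{-\dist(u,v)}$ for all $u$.
\item[(b)] Let $\{x,y\}$ be a bridge separating $G$ into $G_1\ni x$ and $G_2\ni y$. For $v\in G_1$, the phase $\Phi_v^G$ equals $\Phi_v^{G_1}$ evaluated with the angle at $x$ increased by $F(\Phi_y^{G_2})$.
\item[(c)] If all $\vartheta_u\ge0$ and $\vartheta(V)<\pi$, then $0\le\Phi_v^G(\vartheta)\le\vartheta(V)$.
\item[(d)] Let $\Delta>0$ be the distance from $e^{i\theta}$ to the nearest zero of $Z(G,\beta,\cdot)$. Then $\frac{d}{d\theta}\Phi_v^G(\theta\one)\le4/\Delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is clear. For $u\neq v$, let $x=Z_{uv}^{+-}/Z_{uv}^{--}$, so that $\bar x=Z_{uv}^{-+}/Z_{uv}^{++}$. The derivative is
\[
\frac1{1+\bar x}-\frac{x}{1+x}=\frac{1-\abs x^2}{\abs{1+x}^2},
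\]
which lies in $[\tau_{uv},1/\tau_{uv}]$ by Lemma~\ref{lem:complex}.

(b) Summing over the spins of $G_2$ multiplies the activity at $x$ by $f(e^{i\Phi_y^{G_2}})$.

(c) By~\eqref{eq:FK}, $Z\ne0$ on the simplex described, so $\Phi_v^G<\pi$ there. Now increase $\vartheta_v$ by any amount less than $\pi-\vartheta(V)$, and use (a).

(d) At the uniform activity $\lambda$, the ratio $R:=Z_v^+/Z_v^-$ is a finite Blaschke product with $R(0)=0$. It equals $-1$ exactly at the zeros $\lambda_j$ of $Z$. The Herglotz representation gives $\frac{1-R}{1+R}=\sum_j\mu_j\frac{\lambda_j+\lambda}{\lambda_j-\lambda}$, with $\mu_j\ge0$ and $\sum_j\mu_j=1$. Differentiating, we get $\abs{R'}\le\abs{1+R}^2/\Delta^2\le4/\Delta^2$.
\end{proof}

For a real $\theta$, let $M_{uv}(\theta)$ be the $2\times2$ matrix $(Z_{uv}^{aa'})$ at the uniform activity $e^{i\theta}$. By spin reversal, its singular values are $\abs{Z_{uv}^{--}}\pm\abs{Z_{uv}^{-+}}$. Write $\cond$ for the ratio of the larger singular value to the smaller, and put $d_{uv}(\theta):=\log\cond M_{uv}(\theta)$. Lemma~\ref{lem:complex} says that
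\begin{equation}\label{eq:dmono}
d_{uv}(\theta)\le d_{uv}(0)=\log(1/\tau_{uv}).
\end{equation}
If $(1-\delta)e^{i\theta}$ is a zero of $\partial Z/\partial\lambda$ of largest modulus, then Lemma~\ref{lem:circle}(a) and~\eqref{eq:speed}, applied at $e^{i\theta}$, give
\begin{equation}\label{eq:local}
\log\delta\ge-\max_{u,v}d_{uv}(\theta)-\log n .
\end{equation}

Let $J:=\left(\begin{smallmatrix}1&\beta\\\beta&1\end{smallmatrix}\right)$ and $U:=\operatorname{diag}(1,e^{i\theta})$. The eigenvalues of the transfer matrix $JU$ are $e^{i\theta/2}\bigl(\cos\frac\theta2\pm(\beta^2-\sin^2\frac\theta2)^{1/2}\bigr)$. For small $\theta$ their ratio is $e^{\ell(\theta)}$, where
\begin{equation}\label{eq:ell}
\ell(\theta)=\ell-\frac{\theta^2}{4\beta}+O(\theta^4).
\end{equation}
Fix $\theta_0>0$ so small that $\ell/2\le\ell(\theta)\le\ell-\theta^2/(8\beta)$ for $\abs\theta\le\theta_0$, and that the estimate~\eqref{eq:run} below holds. Since $J$ is symmetric with distinct eigenvalues, $JU$ is diagonalized by a matrix within $O(\abs\theta)$ of an orthogonal one. Hence, uniformly in $p\ge1$,
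\begin{equation}\label{eq:run}
\log\cond\bigl((JU)^p\bigr)\le p\,\ell(\theta)+O(\abs\theta)\qquad\text{for }\abs\theta\le\theta_0 .
\end{equation}

\subsection{Graphs that are nearly paths}

\begin{definition}
The \emph{deficiency} of a graph $H$ with terminals $x,y$ is the real number $K$ defined by $\tau_{xy}=t^{\abs H-1-K}$.
\end{definition}

Fix a shortest path from $x$ to $y$, and let $k$ be the number of vertices not on it. Since $\tau_{xy}\ge t^{\dist(x,y)}$, we have $0\le k\le K$. Call an edge of this path a \emph{link} if it is a bridge of $H$. An edge of the path is certainly a link if each of its endpoints is the only vertex at its distance from $x$. So at most $2k$ edges of the path are not links.

Deleting the $s$ links leaves components $H_0,\dots,H_s$, ordered along the path. The path enters $H_j$ at a vertex $x_j$ and leaves it at a vertex $y_j$. We have
\begin{equation}\label{eq:blocks}
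\sum_{j=0}^s(\abs{H_j}-1)=\abs H-1-s\le3K .
\end{equation}
Let $H_{[i,j]}$ be the subgraph formed by $H_i,\dots,H_j$ and the links between them, with terminals $x_i,y_j$. Correlations multiply across bridges, so its deficiency is the sum of the deficiencies of $H_i,\dots,H_j$.

We need two lemmas about graphs of given deficiency.

\begin{lemma}[Decay at angle $\theta$]\label{lem:decay}
There is a constant $c\in(0,1)$ with the following property. If $H$ has deficiency $K$ for some pair of terminals, then for all vertices $u,v$,
\[
d_{uv}(\theta)\le
\begin{cases}
\dfrac{\ell(\theta)}{\ell}\,d_{uv}(0)+O\bigl((K+1)\abs\theta\bigr)&\text{if }\abs\theta\le\theta_0,\\[2mm]
(1-c)\,d_{uv}(0)+O(K+1)&\text{if }\theta_0\le\abs\theta\le\pi .
\end{cases}
\]
\end{lemma}

\begin{lemma}[First zero]\label{lem:first}
There is a constant $C$ with the following property. If $H$ has deficiency $K$ for some pair of terminals, then $Z(H,\beta,e^{i\theta})\neq0$ for $\abs\theta\le\pi/(K+4C\log(K+2))$.
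\end{lemma}

The proof of Lemma~\ref{lem:first} is given in Appendix~\ref{app:first}.

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $u\in H_i$ and $v\in H_j$, with $L:=j-i\ge0$. Cutting the $L$ links between them gives a factorization $M_{uv}=M_iJM_{i+1}J\cdots JM_j$. Here each $M_m$ is the matrix of one of the resulting pieces between its two terminals. (If the terminals coincide, it is diagonal with $\cond=1$.) By~\eqref{eq:dmono}, $\cond M_m(\theta)\le\cond M_m(0)$. At $\theta=0$ we have $d_{uv}(0)=L\ell+\sum_m\log\cond M_m(0)$.

An interior piece consisting of one vertex has $M_m=U$. By~\eqref{eq:blocks}, the $L$ links therefore fall into at most $3K+1$ runs, where a run of $p$ links contributes the factor $(JU)^pU^{-1}$. Since $\cond$ is submultiplicative, \eqref{eq:run} gives
\[
d_{uv}(\theta)\le d_{uv}(0)-L\,(\ell-\ell(\theta))+O\bigl((K+1)\abs\theta\bigr)\qquad\text{for }\abs\theta\le\theta_0 .
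\]

For larger angles, the ratio of the moduli of the off-diagonal and diagonal entries of $JUJ$ is $\beta\abs{1+e^{i\theta}}/\abs{1+\beta^2e^{i\theta}}$. This is strictly increasing in $\cos\theta$. Hence there is $c\in(0,1)$ such that $\log\cond(JUJ)\le2\ell(1-c)$ for $\theta_0\le\abs\theta\le\pi$. Pairing off the links in each run gives $d_{uv}(\theta)\le d_{uv}(0)-c\ell(L-3K-1)$.

Finally, $d_{uv}(0)\le\ell\dist(u,v)\le\ell(L+3K)$, so $L\ge d_{uv}(0)/\ell-3K$. Substituting this proves both bounds.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
We may assume that $n$ is large. By Lemma~\ref{lem:circle}(b) and (c), $1-\rho$ and the square of the smallest gap agree up to a factor $n^{O(1)}$ on every graph. So it suffices to prove the first statement.

\paragraph{The lower bound.} Let $G$ have $n$ vertices, and let $\zeta=(1-\delta)e^{i\theta}$, with $0\le\theta\le\pi$, be a zero of $\partial Z/\partial\lambda$ of largest modulus. We may assume that
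\begin{equation}\label{eq:assume}
\log\delta\le-\ell n+c_\beta n^{1/3}.
\end{equation}
Choose as terminals a pair of vertices with the smallest correlation, and let $K$ be the deficiency. Then $\max_{u,v}d_{uv}(0)=\ell(n-1-K)$. Comparing~\eqref{eq:assume} with~\eqref{eq:dmono} and~\eqref{eq:local} gives $K=O(n^{1/3})$. The second bound in Lemma~\ref{lem:decay} then rules out $\theta\ge\theta_0$. The first bound gives
\[
\log\delta\ge-\ell n+\ell K+(\ell-\ell(\theta))(n-1-K)-O\bigl((K+1)\theta+\log n\bigr).
\]
By~\eqref{eq:assume} this forces $\theta=O(n^{-1/3})$. Now~\eqref{eq:ell} yields
\begin{equation}\label{eq:tradeoff}
\log\delta\ge-\ell n+\ell K+\frac{n\theta^2}{4\beta}-O(\log n).
\end{equation}

Next we bound $K$ from below. Delete the middle link of $G$. This leaves graphs $G_1$ and $G_2$, whose deficiencies satisfy $K_1+K_2=K$. We claim that the partition function of each of them has a zero with argument within $1/n$ of $\theta$.

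Suppose that this fails, say for $G_2$, and let $I:=[\theta-\frac1{2n},\theta+\frac1{2n}]$. By Lemma~\ref{lem:phase}(d), the phase of $G_2$ at the end of the deleted link has derivative $O(n^2)$ on $I$. By~\eqref{eq:blocks}, $G_1$ has a vertex $v$ within distance $n/4+O(n^{1/3})$ of all its vertices. By Lemma~\ref{lem:phase}(a) and (b), the strictly increasing function $x\mapsto\Phi_v^G(x\one)$ has derivative at most $t^{-n/4-O(n^{1/3})}$ on $I$. On the other hand, by Lemma~\ref{lem:circle}(c) and~\eqref{eq:assume}, $Z(G,\beta,\cdot)$ has two zeros whose arguments are within $t^{n/2-O(n^{1/3})}$ of $\theta$. Between them this function increases by at least $2\pi$. This contradiction proves the claim.

Put $\theta':=\theta+1/n$. The claim and Lemma~\ref{lem:first} give $K_i\ge\pi/\theta'-O(\log n)$ for $i=1,2$. We substitute this in~\eqref{eq:tradeoff}, note that $n\theta^2=n\theta'^2-O(1)$, and apply the inequality of arithmetic and geometric means:
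\[
\log\delta+\ell n\ge\frac{\pi\ell}{\theta'}+\frac{\pi\ell}{\theta'}+\frac{n\theta'^2}{4\beta}-O(\log n)\ge c_\beta n^{1/3}-O(\log n).
\]

\paragraph{The upper bound.} Let $\theta_*:=(4\pi\ell\beta/n)^{1/3}$ and $m:=\lceil\pi/\theta_*\rceil$. Let $G$ consist of two cliques of size $m$, joined by a path with $n-2m$ interior vertices. Let $\psi(\theta)$ be the phase of a clique at one of its vertices, at the uniform angle $\theta$. Then $\psi'\ge1$, and $\psi(\theta)=m\theta+O(m\beta^{m/2})$ by~\eqref{eq:clique}. Define $T_\theta(\phi):=\theta+F(\phi)$. By Lemma~\ref{lem:phase}(b), a clique with a pendant path of $p$ vertices has phase $\psi_p(\theta):=T_\theta^p(\psi(\theta))$ at the tip of the path.

The map $T_\theta$ is the lift of the M\"obius map $x\mapsto e^{i\theta}f(x)$, which is induced by $UJ$. For small $\theta$ it has an attracting fixed point $\phi_-(\theta)=O(\theta)$ and a repelling fixed point $\phi_+(\theta)=\pi+O(\theta)$, both continuous in $\theta$. In the coordinate $X=(x-e^{i\phi_+})/(x-e^{i\phi_-})$, the M\"obius map is multiplication by $e^{\ell(\theta)}$. By the intermediate value theorem, there is $\bar\theta=\pi/m+O(m^{-2})$ with $\psi(\bar\theta)=\phi_+(\bar\theta)$.

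Let $p_1:=\lfloor(n-2m)/2\rfloor$, $p_2:=n-2m-p_1$ and $h:=n\,e^{-p_1\ell(\bar\theta)}$. Since $T_\theta(\phi)$ increases in both variables, for every $p$ we have
\[
\psi_p(\bar\theta-h)\le T_{\bar\theta}^p(\phi_+-h),\qquad\psi_p(\bar\theta+h)\ge T_{\bar\theta}^p(\phi_++h),
\]
where $\phi_\pm=\phi_\pm(\bar\theta)$. The points $\phi_+\pm h$ have $\abs X=\Theta(h)$, so after $p\ge p_1$ iterations they have $\abs X=\Omega(n)$. The intervals $(\phi_-,\phi_+)$ and $(\phi_+,\phi_-+2\pi)$ are invariant. So the two right-hand sides above are $o(1)$ and $2\pi+o(1)$, respectively.

The phase of $G$ at the $p_1$th interior vertex of the path is $\psi_{p_1}+F(\psi_{p_2})$. On $[\bar\theta-h,\bar\theta+h]$ it therefore takes both values $\pi$ and $3\pi$, and so $Z$ has two zeros within angle $2h$ of each other. Lemma~\ref{lem:circle}(b) gives $1-\rho\le4n^4e^{-2p_1\ell(\bar\theta)}$. Finally, by~\eqref{eq:ell},
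\[
2p_1\ell(\bar\theta)=\ell n-\frac{2\pi\ell}{\theta_*}-\frac{n\theta_*^2}{4\beta}+O(1)=\ell n-c_\beta n^{1/3}+O(1).\qedhere
\]
\end{proof}

\section{Future Work}

We have not determined the polynomial factor in Theorem~\ref{thm:worst}, or the best constant in Corollary~\ref{cor:gap}, which lies between $\sqrt{32}\approx5.66$ and $2\pi\approx6.28$. The extremal graphs in Theorem~\ref{thm:worst} have unbounded degree. It would be interesting to find the exponential rate of $1-\rho$ under a degree bound, where at high temperature the zeros of $Z$ avoid an arc around $\lambda=1$~\cite{PR}. Finally, the Gauss-Lucas theorem carries our radius over to all higher derivatives of $Z$, but we do not know the sharp radius for any of them.

\appendix
\section{Proof of Lemma~\ref{lem:first}}\label{app:first}

We use the phase recursion to localize a hypothetical zero to a subgraph with $O(K+1)$ vertices. We then exclude it using the random cluster representation.

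\begin{proof}[Proof of Lemma~\ref{lem:first}]
The function $\phi-F(\phi)$ is concave on $[0,\pi]$, zero at the endpoints and positive in between. So there is a constant $\Lambda>0$ such that, for every $\theta>0$,
\begin{equation}\label{eq:loss}
F(\phi)\le\phi-2\theta\qquad\text{whenever}\quad\Lambda\theta\le\phi\le\pi-\Lambda\theta .
\end{equation}
Write $L:=\log(K+2)\ge\log2$, and take $C$ so large that $CL\ge2\Lambda+1$. By conjugation, it suffices to consider $0<\theta\le\pi/(K+4CL)$. In particular, $\Lambda\theta<\pi/2$.

Let $\phi_j\ge0$ be the phase of $H_{[0,j]}$ at $y_j$, at the uniform angle $\theta$, and put $\phi_{-1}:=0$. We show that $\phi_j\le\pi-\Lambda\theta$ for all $j$. The case $j=s$ gives the lemma.

\paragraph{Localization.} Suppose not, and let $j$ be the first index with $\phi_j>\pi-\Lambda\theta$. Let $i\le j$ be the largest index with $\phi_{i-1}<\Lambda\theta$. Then $\phi_i,\dots,\phi_{j-1}$ lie in $[\Lambda\theta,\pi-\Lambda\theta]$. For $i\le m<j$ we have
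\[
\phi_m\le F(\phi_{m-1})+\abs{H_m}\theta .
\]
This follows from Lemma~\ref{lem:phase}(b) and (c) if the right side is less than $\pi$, and it is trivial otherwise. If $j>i$, we sum these inequalities, using $F(\phi_{i-1})<\Lambda\theta$ together with~\eqref{eq:loss} and~\eqref{eq:blocks}. This gives
\[
\Lambda\theta\le\phi_{j-1}\le\Lambda\theta+\theta\bigl(3K+(j-i)-2(j-i-1)\bigr).
\]
Hence $j-i\le3K+2$ in all cases. So $H':=H_{[i,j]}$ has at most $6K+3$ vertices, and its deficiency $K'$ is at most $K$.

Give each vertex of $H'$ the angle $\theta$, and then add $F(\phi_{i-1})$ at $x_i$ and $\Lambda\theta$ at $y_j$. By Lemma~\ref{lem:phase}(a) and (b), the phase of $H'$ at $y_j$ is now $\phi_j+\Lambda\theta>\pi$. Scaling all the angles down, we find angles $\vartheta\ge0$ at which the partition function of $H'$ vanishes, and which satisfy
\[
\vartheta(S)\le\theta(\abs S+2\Lambda)\qquad\text{for every set $S$ of vertices of $H'$}.
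\]
We show that this contradicts~\eqref{eq:FK}.

\paragraph{Small clusters.} Let $m_0:=K+2CL$, and suppose that every cluster $S$ of $H'$ has at most $m_0$ vertices. Then
\[
\vartheta(S)\le\pi\,\frac{K+3CL}{K+4CL}\le\xi:=\pi\Bigl(1-\frac1{K+4}\Bigr),
\qquad\sum_S\vartheta(S)\le\theta(6K+3+2\Lambda)\le6\pi .
\]
We have $\xi\ge3\pi/4$ and $\cos(\xi/2)\ge1/(K+4)$. Since $-\log\cos(x/2)$ is convex on $[0,\pi)$ and vanishes at $0$, it follows that
\[
\prod_S\cos\frac{\vartheta(S)}2\ge\cos(\xi/2)^{6\pi/\xi}\ge\epsilon:=(K+4)^{-8}.
\]

\paragraph{Large clusters.} Take a shortest path from $x_i$ to $y_j$ in $H'$. Let $D$ be its length, and let $k=\abs{H'}-1-D\le K'$ be the number of vertices not on it. A cluster with more than $m_0$ vertices contains more than $m_0-k$ vertices of the path. So it contains two of them, $u$ and $v$, with $\dist(u,v)>m_0-k-1$. By the Griffiths inequality,
\[
t^{\abs{H'}-1-K'}=\tau_{x_iy_j}\ge t^{D-\dist(u,v)}\,\tau_{uv},
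\]
and hence $\tau_{uv}\le t^{m_0-1-K'}\le t^{2CL-1}$. Since $\tau_{uv}$ is the probability that $u$ and $v$ share a cluster, the probability $q$ that some cluster has more than $m_0$ vertices satisfies
\[
q\le(6K+3)^2\,t^{-1}(K+2)^{-2C\ell}.
\]
If $C$ is large enough in terms of $\beta$, then $q<\epsilon/2$ for all $K\ge0$.

The expectation in~\eqref{eq:FK} is therefore at least $(1-q)\epsilon-q>0$, which is the required contradiction.
\end{proof}

\end{document}
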